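# Uniform short-time asymptotics of the Dirichlet heat kernel in convex domains, with optimal error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serafin found the short-time asymptotics of the Dirichlet heat kernel of a ball in two extreme regimes. We prove one asymptotic formula that holds uniformly for all pairs of points, in every convex domain satisfying a uniform interior ball condition. The ratio of the Dirichlet kernel to the free kernel equals a one-dimensional non-crossing probability, up to a relative error whose order we show to be optimal. For the ball this probability is an explicit Airy integral, which describes the missing transition regime. We also replace the exponents in both of Serafin's error terms by the best possible ones.

## 1. Introduction

Let $n\ge2$ and $k(t,x,y)=(4\pi t)^{-n/2}e^{-|x-y|^2/4t}$. Let $k_D$ be the Dirichlet heat kernel of $\Delta$ in an open convex set $D\subsetneq\mathbb R^n$, and let $\delta$ be the distance to $\partial D$. For $x,y\in D$ put
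$$p_D=\frac{k_D(t,x,y)}{k(t,x,y)},\qquad \gamma_s=(1-s)x+sy,\qquad m=\frac{x+y}2,\qquad \sigma=\frac{\delta(m)}{\sqrt t}.$$
The unit ball is denoted by $\mathbb B$. Positive constants $c,C$, and the constants in $O(\cdot)$, depend only on $n$.

### Known results

Kac's principle of not feeling the boundary says that $p_D\to1$ as $t\to0$ for fixed $x,y$. This fails near the boundary. For the ball, Małecki and Serafin [MS] determined $p_{\mathbb B}$ up to constant factors.

Serafin [S1] then proved two asymptotic formulas. Let $\delta_{H_x}$ be the distance to the hyperplane tangent to $\mathbb B$ at $x/|x|$, and put
$$P_\infty=\big(1-e^{-2\delta(x)\delta_{H_x}(m)/t}\big)\big(1-e^{-2\delta(y)\delta_{H_y}(m)/t}\big).$$
His results are
$$p_{\mathbb B}=P_\infty\,\big(1+O(\sigma^{-1/2})\big)\qquad\text{for large }\sigma,\tag{1}$$
$$p_{\mathbb B}=\frac{\delta(x)\delta(y)}t\big(1+O(\sqrt t+\sigma^{1/2})\big)\qquad\text{for small }t\text{ and small }\sigma.\tag{2}$$
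Neither formula gives the asymptotics when $\sigma$ is of order one.

For convex $C^{1,1}$ domains, Serafin [S2] later proved upper and lower bounds for $p_D$ built from half-space factors. He obtained matching bounds, up to constant factors, for a subclass of these domains. In general his two bounds do not match. To my knowledge, these are the best previous results that are uniform up to the boundary.

### New results

Let $B$ be the standard Brownian bridge in $\mathbb R^n$ from $0$ to $0$ on $[0,1]$, and let $\beta=B^{(1)}$ be its first coordinate. For a positive continuous function $g$ on $[0,1]$ put
$$F(g)=\mathbf P\big(g(s)+\beta_s>0\text{ for all }s\in[0,1]\big).$$
Call $D$ *$r$-regular* if it is a union of open balls of radius $r$. Every bounded convex $C^{1,1}$ domain is $r$-regular for some $r>0$. We assume neither boundedness nor strict convexity.

**Theorem A.** *Let $D\subsetneq\mathbb R^n$ be open and convex, let $x,y\in D$ and $t>0$, and put $g(s)=\delta(\gamma_s)/\sqrt{2t}$.*

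1. *We have $p_D\le F(g)$.*
2. *If $D$ is $r$-regular, then*
$$(1-C\varepsilon)F(g)\le p_D\le F(g),\qquad\text{where}\quad \varepsilon=\frac{t}{r\,(\sqrt t+\delta(m))}\le\frac{\sqrt t}r .$$
3. *The order of $\varepsilon$ is optimal at every scale. Let $D$ be a ball of radius $r$, and let $\sqrt{2t}\le\rho\le r$. If $x,y$ lie on one radius, with $\delta(y)=\rho$ and $\delta(x)=2t/\rho$, then $p_D\le(1-c\varepsilon)F(g)$.*

In particular, $\frac12kF(g)\le k_D\le kF(g)$ for $t\le cr^2$. This gives matching two-sided bounds in every $r$-regular convex domain.

For the ball the answer is explicit. For $a,b>0$ and $\lambda\ge0$, let
$$\Psi(a,b,\lambda)=F\big(s\mapsto a(1-s)+bs+\lambda s(1-s)\big).$$

**Theorem B.** *For $t\le c$ and all $x,y\in\mathbb B$,*
$$p_{\mathbb B}=\Psi\Big(\frac{1-|x|^2}{2\sqrt{2t}},\frac{1-|y|^2}{2\sqrt{2t}},\frac{|x-y|^2}{2\sqrt{2t}}\Big)\Big(1+O\Big(\frac{\sqrt t}{1+\sigma}\Big)\Big).\tag{3}$$
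*Here $\Psi(a,b,0)=1-e^{-2ab}$. For $\lambda>0$, put $\mu=(4\lambda)^{1/3}$ and $\phi_z(u)=\mathrm{Ai}(z-u)\mathrm{Bi}(z)-\mathrm{Bi}(z-u)\mathrm{Ai}(z)$. Then*
$$\Psi(a,b,\lambda)=\sqrt{2\pi}\,\mu\,e^{\frac{(a-b)^2}2-\lambda(a+b)-\frac{\lambda^2}6}\int_{\mathbb R}e^{\mu^2z/2}\,\frac{\phi_z(\mu a)\,\phi_z(\mu b)}{\mathrm{Ai}(z)^2+\mathrm{Bi}(z)^2}\,dz.\tag{4}$$

Finally, we sharpen (1) and (2), and extend (2) to general domains.

**Theorem C.**

1. *For $x,y\in\mathbb B\setminus\{0\}$ and $\sigma\ge C$, we have $p_{\mathbb B}=P_\infty\,(1+O(\sigma^{-2}))$.*
2. *If $D$ is convex and $r$-regular, $t\le cr^2$ and $|x-y|^2\le r\sqrt t$, then*
$$p_D=\big(1-e^{-\delta(x)\delta(y)/t}\big)\Big(1+O\Big(\frac{\sqrt t}r+\frac{|x-y|^2}{r\sqrt t}\Big)\Big).$$
*In particular, $p_{\mathbb B}=\frac{\delta(x)\delta(y)}t\,(1+O(\sqrt t+\sigma))$ for $t\le c$ and $\sigma\le1/8$.*
3. *The exponents of $\sigma$ in parts 1 and 2 cannot be improved.*

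### Method

We start from the standard identity
$$p_D=\mathbf P\big(\gamma_s+\sqrt{2t}\,B_s\in D\text{ for all }s\in[0,1]\big).$$
Slepian's inequality gives the upper bound. For the lower bound we view $B$ in a frame that rotates with the inner normal along the segment $[x,y]$. Convexity bounds the energy of this rotation, and a reflection cancels its first-order effect.

Several ingredients are classical. The reflection step is the symmetrization used in Borell's inequality for shifted symmetric sets. The monotonicity of conditioned bridges in Lemma 2 is well known. The passage from parabolic barriers to Airy functions goes back to [G, Sa, ML], and we claim no novelty for that computation. What is new is the reduction of the heat kernel to the one-dimensional problem, with a uniform and optimal error.

## 2. A bridge above a barrier

In this section $g$ is any positive continuous function on $[0,1]$. For $S\subset(0,1)$ put
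$$E_S=\{g+\beta>0\text{ on }S\},\qquad F_S=\mathbf P(E_S),\qquad Q_S=\mathbf P(\,\cdot\mid E_S).$$
Thus $F_S\ge F_{(0,1)}=F(g)>0$. Recall that $F(\ell)=1-e^{-2\ell(0)\ell(1)}$ when $\ell$ is positive and affine.

Write $\beta_s=\beta_s^\circ+2\beta_{1/2}\min(s,1-s)$, where $\beta^\circ$ is independent of $\beta_{1/2}$. Given $\beta^\circ$, at most one value of $\beta_{1/2}$ makes $g+\beta$ nonnegative on $S$ with a zero in $S$. Hence, up to a null set, $E_S$ is the decreasing limit of the events $E_T$ as finite sets $T$ increase to a dense subset of $S$.

**Lemma 1.** *For any deterministic unit vectors $\nu_s$, the set $\{g(s)+\nu_s\cdot B_s>0\text{ for all }s\in S\}$ has outer probability at most $F_S$.*

*Proof.* The centred Gaussian processes $\nu_s\cdot B_s$ and $\beta_s$ have the same variances. For $s\le s'$ their covariances satisfy $(\nu_s\cdot\nu_{s'})\,s(1-s')\le s(1-s')$. Slepian's inequality [Sl] states that, with variances fixed, the probability that all coordinates of a centred Gaussian vector exceed given levels increases with the covariances. This proves the lemma for finite $S$. The general case follows by the approximation above. ∎

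Given $\Gamma\ge1$, define
$$\tau(s)=\Gamma^2s(1-s),\qquad w=\Gamma^{-1}\big(\tau^{1/3}+\tau^{2/3}\big),\qquad N(\omega)=1+\sup_{0<s<1}\frac{|\omega_s|}{w(s)}.$$
The function $w$ is concave. We write $N=N(B)$ and $\xi_s=|B_s|^2/(s(1-s))$.

**Lemma 2.** *Uniformly in $g$, $S$, $\Gamma$ and $s\in(0,1)$,*
$$\mathbf E_{Q_S}e^{cN^2}\le C,\qquad \mathbf E_{Q_S}e^{c\xi_s}\le C.$$

*Proof.* First consider an unconditioned bridge, in any fixed dimension. The bound for $\xi_s$ is clear.

For $N$, write $B_s=(1-s)W(u)$ with $u=s/(1-s)$ and $W$ a Brownian motion. For $s\le1/2$ we have $s(1-s)\ge u/4$. By scaling, $\sup_{s\le1/2}|B_s|/w(s)$ is stochastically dominated by
$$4\sup_{u>0}\frac{|W(u)|}{u^{1/3}+u^{2/3}}.$$
This variable is finite by the law of the iterated logarithm, so it has Gaussian tails by Fernique's theorem. Time reversal handles $s\ge1/2$.

Now we condition. For finite $T$, the density $f_T$ of $(\beta_s)_{s\in T}$ satisfies
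$$f_T(z\vee z')f_T(z\wedge z')\ge f_T(z)f_T(z').$$
This property persists when lower bounds are imposed on some coordinates. By the FKG inequality for densities [KR], increasing functions are nonnegatively correlated under such laws. So imposing further lower bounds increases the expectation of any increasing function.

Pass to the limit in $T$. For $0<\eta<\min g$ and every bounded, continuous, increasing function $f$ of finitely many coordinates, we get
$$\mathbf Ef(\beta)\le\mathbf E_{Q_S}f(\beta)\le\mathbf E\big[f(\beta)\mid\beta>-\eta\text{ on }[0,1]\big].$$
As $\eta\to0$, the last conditional law converges weakly to that of the Brownian excursion [DIM]. The excursion is distributed as the norm of a three-dimensional Brownian bridge.

Thus, under $Q_S$, the negative part of $\beta$ is dominated by that of a free bridge, and its positive part is dominated by the norm of a free three-dimensional bridge. Monotone convergence extends these comparisons to weighted suprema. The other coordinates of $B$ are unaffected by the conditioning. The unconditioned bounds now give the lemma. ∎

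From now on, $g$ is also **concave**, and we choose
$$G=\max g,\qquad\Gamma=\max(1,G).$$
Concavity and positivity give $g(s)\ge G\min(s,1-s)$.

**Lemma 3.** *If $|B_s|\ge g(s)/2$, then $|B_s|\le32N^3\,\Gamma^{-1}\min(1,\tau(s))^{1/3}$.*

*Proof.* If $\tau\le1$, use $|B_s|\le Nw(s)\le2N\Gamma^{-1}\tau^{1/3}$. If $\tau>1$, then $\Gamma=G$, so $g(s)\ge\tau/\Gamma$. Therefore
$$\tau/2\le\Gamma|B_s|\le2N\tau^{2/3}.$$
Hence $\tau^{1/3}\le4N$ and $\Gamma|B_s|\le32N^3$. ∎

The next lemma measures the cost of a quadratic perturbation of the barrier.

**Lemma 4.** *For $\kappa>0$, let $\mathcal B_\kappa$ be the event that $g+\beta>0$ on $[0,1]$ and that, for some $s$,*
$$|B_s|\ge g(s)/2\quad\text{and}\quad g(s)+\beta_s\le\kappa|B_s|^2.$$
*Then $\mathbf P(\mathcal B_\kappa)\le C\kappa\,\Gamma^{-1}F(g)$.*

*Proof.* Put
$$\psi=\Gamma^{-1}\min(1,\tau)^{2/3},\qquad M=\inf_{0<s<1}\frac{g(s)+\beta_s}{\psi(s)}.$$
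The ratio tends to infinity at both endpoints, so $\{M>0\}=E_{(0,1)}$. By Lemma 3,
$$\mathcal B_\kappa\subset\{0<M\le2^{10}\kappa\Gamma^{-1}N^6\}.$$

The function $\psi$ is concave, is symmetric about $1/2$, and vanishes at $0$ and $1$. On $(0,1/2)$,
$$0\le\psi'(s)\le C\,\Gamma\,(\Gamma^2s)^{-1/3}\mathbf 1_{\{s\le2/\Gamma^2\}}.$$
Hence $\int(\psi')^2\le C$. Integration by parts also gives $\int\sqrt{s(1-s)}\,(-\psi'')(ds)\le C$.

Let $L=\int\psi'\,d\beta=\int\beta_s\,(-\psi'')(ds)$ and $Q=Q_{(0,1)}$. Jensen's inequality and Lemma 2 yield
$$\mathbf E_Qe^{2|L|}\le\sup_s\mathbf E_Qe^{C\sqrt{\xi_s}}\le C.$$

For $0\le\eta\le1$, replacing $B$ by $B-\eta\psi e_1$ changes $M$ to $M-\eta$. Since $\psi\le w$, it at most doubles $N$. The Cameron–Martin formula therefore gives
$$\mathbf P(\mathcal B_\kappa)\le\mathbf E\big[e^{|L|};\ \eta<M\le\eta+2^{16}\kappa\Gamma^{-1}N^6\big].$$
Integrating over $\eta\in[0,1]$ and using the Cauchy–Schwarz inequality, we get
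$$\mathbf P(\mathcal B_\kappa)\le2^{16}\kappa\Gamma^{-1}F(g)\,\mathbf E_Q\big[e^{|L|}N^6\big]\le C\kappa\Gamma^{-1}F(g).\qquad∎$$

**Corollary 5.** *If $q$ is continuous, $g/2\le q\le g$ and $g-q\le\kappa g^2$, then*
$$(1-C\kappa/\Gamma)F(g)\le F(q)\le F(g).$$

*Proof.* If $q(s)+\beta_s\le0$, then $|B_s|\ge g(s)/2$ and $g(s)+\beta_s\le\kappa g(s)^2\le4\kappa|B_s|^2$. So $F(g)-F(q)\le\mathbf P(\mathcal B_{4\kappa})$. ∎

## 3. The rotating frame

In Sections 3 and 4 we rescale space so that $2t=1$. The radius $r$ becomes $R=r/\sqrt{2t}$, and $g(s)=\delta(\gamma_s)$. This function is concave because $D$ is convex. In this section $D$ is $R$-regular.

### Geometry

The set $K=\{z\in D:\delta(z)\ge R\}$ is closed and convex, and $D=\{z:\operatorname{dist}(z,K)<R\}$.

Suppose $g(s)<R$. Let $z_s$ be the point of $K$ nearest to $\gamma_s$, and write
$$z_s=\gamma_s+\rho_s\nu_s,\qquad\rho_s>0,\quad|\nu_s|=1.$$
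The open ball of radius $R$ about $z_s$ lies in $D$. The point $z_s-R\nu_s$ is at distance $R$ from $K$, so it is not in $D$. Hence $\rho_s=R-g(s)$. Outside $K$, the distance to $K$ is differentiable, with gradient $-\nu_s$ at $\gamma_s$. Thus
$$g'(s)=(y-x)\cdot\nu_s.$$
The projection onto $K$ is Lipschitz. So $\nu$ and $g'$ are Lipschitz on any interval where $g\le R/2$.

Convexity of $K$ gives $(z_{s'}-z_s)\cdot\nu_s\ge0$. When $g(s),g(s')\le R/2$, expanding this inequality gives
$$\frac R4|\nu_{s'}-\nu_s|^2\le\rho_{s'}(1-\nu_{s'}\cdot\nu_s)\le g(s)+g'(s)(s'-s)-g(s').\tag{5}$$
Letting $s'\to s$, we get
$$|\nu'|^2\le-\frac2R\,g''\qquad\text{a.e. on intervals where }g\le R/2.\tag{6}$$

We also have the following criterion, valid when $g(s)\le R/2$:
$$|B_s|<g(s)\quad\text{or}\quad g(s)+\nu_s\cdot B_s>|B_s|^2/R\qquad\Longrightarrow\qquad\gamma_s+B_s\in D.\tag{7}$$
The first case is clear. In the second case,
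$$|\gamma_s+B_s-z_s|=|B_s-\rho_s\nu_s|\le\rho_s-\nu_s\cdot B_s+\frac{|B_s|^2}{2\rho_s}<R.$$

For $0<h\le R/8$ define
$$S(h)=\begin{cases}(0,1),&h\ge G/4,\\ \{s\in(0,1):g(s)\le h\},&h<G/4.\end{cases}$$
These sets increase with $h$. We have $g\le R/2$ on $S(h)$, and $g>h$ on $(0,1)\setminus S(h)$.

In the second case, $S(h)=(0,u]\cup[v,1)$, where $u=0$ or $v=1$ means that the corresponding interval is empty. Comparing $g$ with its chords from the endpoints to a maximum point gives
$$u\le h/G,\qquad1-v\le h/G,\qquad v-u\ge1/2.\tag{8}$$

**Lemma 6.** *We have*
$$\int_{S(h)}s(1-s)|\nu_s'|^2\,ds\le16h/R.$$
*If $S(h)$ has two components, then also $|\nu_u-\nu_v|^2\le16G/R$.*

*Proof.* If $h\ge G/4$, then
$$\int_0^1s(1-s)(-g'')\,ds=2\int_0^1g-g(0)-g(1)\le8h.$$
If $h<G/4$ and $u>0$, then $g'(u)\ge0$, so
$$\int_0^us(-g'')\,ds=g(u)-g(0)-ug'(u)\le h.$$
The interval $[v,1)$ is treated symmetrically. The first claim now follows from (6).

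The second claim is trivial if $G>R/2$. Otherwise, let $s_*\in(u,v)$ be a maximum point of $g$. Then $g'(s_*)=0$, and (5) bounds both $|\nu_u-\nu_{s_*}|^2$ and $|\nu_v-\nu_{s_*}|^2$ by $4G/R$. ∎

### Replacing the moving normal by a fixed one

An *$S$-event* is an event $A$ given by a measurable condition on the path $(\beta_s,|B_s|)_{s\in S}$. We write $A^\nu$ for the event given by the same condition on $(\nu_s\cdot B_s,|B_s|)_{s\in S}$.

**Proposition 7.** *There is $\eta_0=\eta_0(n)\in(0,1/8]$ with the following property. Let $h\le\eta_0R$, $S=S(h)$ and $S_0\subset S$. For every $S$-event $A\subset E_{S_0}$,*
$$|\mathbf P(A^\nu)-\mathbf P(A)|\le C\,\frac hR\,F_{S_0}\,Q_{S_0}(A)^{1/2}.$$

*Proof.* We may assume $S\ne\emptyset$. Put $\eta=h/R$ and $Q=Q_{S_0}$.

**Step 1: the frame.** On each component of $S$, solve
$$O'=(\nu'\nu^{\mathsf T}-\nu\nu'^{\mathsf T})\,O,$$
starting at some time $s$ from an orthogonal matrix with $O_se_1=\nu_s$. Then $O$ is orthogonal and $Oe_1=\nu$ throughout that component.

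If there are two components, we choose the initial values at $u$ and $v$ as follows. Let $\theta$ be the angle between $\nu_u$ and $\nu_v$, and let $U$ be the rotation by $\theta$ in the $(e_1,e_2)$-plane. Choose $O_u$ with $O_ue_1=\nu_u$ and $O_uUe_1=\nu_v$, and put $O_v=O_uU$.

The process $Y_s=O_s^{\mathsf T}B_s$, $s\in S$, satisfies $Y_s^{(1)}=\nu_s\cdot B_s$ and $|Y_s|=|B_s|$. On $S$ put
$$\Omega=(O^{\mathsf T})'O=e_1\zeta^{\mathsf T}-\zeta e_1^{\mathsf T},\qquad\zeta=O^{\mathsf T}\nu'\perp e_1,$$
and put $\Omega=0$ off $S$. Then $\Omega$ is bounded, and $\|\Omega_s\|=|\nu_s'|$ on $S$. For $J=\operatorname{diag}(1,-1,\dots,-1)$ we have $J\Omega J=-\Omega$.

**Step 2: the law of $Y$.** Write $dB_s=-B_s(1-s)^{-1}ds+dW_s$ with $W$ a Brownian motion, and put
$$I=\int_0^1\Omega_sB_s\cdot dW_s,\qquad V=\int_0^1|\Omega_sB_s|^2\,ds.$$
For $\alpha\in\mathbb R$, let $Z^\alpha$ be any orthogonal solution of $Z'=\alpha\Omega Z$ on $[0,1]$. The process $X=Z^\alpha B$ solves the bridge equation, driven by another Brownian motion, with the extra drift $\alpha\Omega_sX_s$. Girsanov's theorem gives, for measurable $f\ge0$,
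$$\mathbf Ef(Z^\alpha B)=\mathbf E\big[f(B)\,e^{\alpha I-\alpha^2V/2}\big].\tag{9}$$
Novikov's condition holds on short time intervals, because $\Omega$ is bounded and $B$ is Gaussian.

Choose $Z=Z^1$ equal to $O^{\mathsf T}$ on the first component of $S$. If this is the only component, then $Y=ZB$ on $S$, and we put $H=0$.

Otherwise, put $T=O_uO_v^{\mathsf T}$. Then $Z_u=Z_v=O_u^{\mathsf T}$, and $O^{\mathsf T}=ZT$ on $[v,1)$. Thus $Y=Z\widetilde B$ on $S$, where $\widetilde B=B$ on $(0,u]$ and $\widetilde B=TB$ on $[v,1)$.

Given $(B_u,B_v)$, the two pieces of $B|_S$ are independent bridges, and a rotated bridge is again a bridge. So the density of the law of $\widetilde B|_S$ relative to that of $B|_S$ is the ratio of the Gaussian densities of the endpoint pairs. This ratio is
$$\exp\frac{B_u\cdot(T^{\mathsf T}-\mathrm{Id})B_v}{v-u}=e^{H(ZB)},\qquad\text{where}\quad H(\omega)=\frac{\omega_u\cdot(U-\mathrm{Id})\omega_v}{v-u}.$$
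In both cases, (9) with $\alpha=1$ now gives
$$\mathbf P(A^\nu)=\mathbf E\big[\mathbf 1_A\,e^{H(B)+I-V/2}\big].$$

**Step 3: reflection.** Under $B\mapsto JB$, the law of $B$ and the event $A$ are invariant, $V$ is even, and $I$ is odd. In the two-component case, the even and odd parts of $H(B)$ are
$$H_{\rm e}=\frac{\cos\theta-1}{v-u}\big(B_u^{(1)}B_v^{(1)}+B_u^{(2)}B_v^{(2)}\big),\qquad H_{\rm o}=\frac{\sin\theta}{v-u}\big(B_u^{(2)}B_v^{(1)}-B_u^{(1)}B_v^{(2)}\big).$$
In the one-component case both are zero. Put $X_{\rm e}=H_{\rm e}-V/2$ and $X_{\rm o}=H_{\rm o}+I$. Averaging over the reflection gives
$$\mathbf P(A^\nu)-\mathbf P(A)=F_{S_0}\,\mathbf E_Q\big[\mathbf 1_A\,(e^{X_{\rm e}}\cosh X_{\rm o}-1)\big].\tag{10}$$

**Step 4: moments.** In the two-component case, (8) gives $|B_u||B_v|\le\frac h{2G}(\xi_u+\xi_v)$. Lemma 6 gives $1-\cos\theta\le8G/R$ and $|\sin\theta|\le4\sqrt{G/R}$. Since $h<G/4$, it follows that
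$$|H_{\rm e}|\le8\eta\,(\xi_u+\xi_v),\qquad|H_{\rm o}|\le2\sqrt\eta\,(\xi_u+\xi_v).$$

Next, $V\le\int_Ss(1-s)|\nu_s'|^2\xi_s\,ds$. Lemmas 2 and 6 and Jensen's inequality give $\mathbf E_Qe^{cV/\eta}\le C$.

To control $I$, apply (9) to the indicator of $E_{S_0}$. Lemma 1, with the unit vectors $(Z_s^\alpha)^{\mathsf T}e_1$, shows that
$$\mathbf E_Qe^{\alpha I-\alpha^2V/2}\le1\qquad\text{for every }\alpha\in\mathbb R.$$
By Cauchy–Schwarz, $\mathbf E_Qe^{\alpha I/2}\le(\mathbf E_Qe^{\alpha^2V/2})^{1/2}\le C$ for $\alpha=\pm\sqrt{c/\eta}$.

Combining these bounds and decreasing $c$, we obtain
$$\mathbf E_Qe^{c|X_{\rm e}|/\eta}\le C,\qquad\mathbf E_Qe^{c|X_{\rm o}|/\sqrt\eta}\le C.$$
Moreover,
$$|e^{X_{\rm e}}\cosh X_{\rm o}-1|\le(|X_{\rm e}|+X_{\rm o}^2)\,e^{|X_{\rm e}|+|X_{\rm o}|}.$$
If $\eta_0$ is small enough, Hölder's inequality bounds the $L^2(Q)$-norm of the right side by $C\eta$. Applying Cauchy–Schwarz in (10) finishes the proof. ∎

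## 4. Proof of Theorem A

### Part 1: the upper bound

For each $s$, choose a boundary point nearest to $\gamma_s$. Let $\nu_s$ be the unit vector pointing from it towards $\gamma_s$. The supporting hyperplane at that point shows that
$$D\subset\{z:g(s)+\nu_s\cdot(z-\gamma_s)>0\}.$$
Lemma 1 gives $p_D\le F(g)$.

### Part 2: the lower bound

In the original variables,
$$R\Gamma\ge\frac r{2t}\max\big(\sqrt{2t},\delta(m)\big)\ge\frac1{4\varepsilon}.$$
It therefore suffices to prove
$$p_D\ge\Big(1-\frac C{R\Gamma}\Big)F(g).\tag{11}$$

**Dyadic levels.** By Lemma 2, there is $N_0=N_0(n)$ such that $Q_S(N>N_0)\le1/2$ for all $S$. Put
$$N_j=2^{j/3}N_0,\qquad h_j=32N_j^3/\Gamma=2^jh_0.$$
If $h_0>\eta_0R$, then $R\Gamma$ is bounded, and (11) is trivial for large $C$. Otherwise, let $l$ be the largest index with $h_l\le\eta_0R$. Then $2^{-l}\le C/(R\Gamma)$.

For $0\le j\le l$ put $S_j=S(h_j)$, and write $Q=Q_{S_0}$. Since $g>h_j$ off $S_j$, Lemma 3 gives
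$$N\le N_j\quad\Longrightarrow\quad|B_s|<g(s)\ \text{ for all }s\in(0,1)\setminus S_j.\tag{12}$$
In particular, $E_{S_0}\cap\{N\le N_0\}\subset E_{(0,1)}$, so
$$F_{S_0}\le2F(g).\tag{13}$$

Define the $S_j$-events
$$A_j=\big\{\text{for every }s\in S_j:\ |B_s|<g(s)\ \text{ or }\ g(s)+\beta_s>|B_s|^2/R\big\}.$$
They decrease with $j$ and are contained in $E_{S_0}$. Also $A_l\supset E_{(0,1)}\setminus\mathcal B_{1/R}$. By Lemma 4,
$$\mathbf P(A_l)\ge\Big(1-\frac C{R\Gamma}\Big)F(g).\tag{14}$$

By (12), $A_{j-1}\setminus A_j\subset\{N>N_{j-1}\}$. Lemma 2 therefore gives $Q(A_{j-1}\setminus A_j)\le C2^{-4j}$. Apply Proposition 7 to $A_0$ at level $h_0$, and to $A_{j-1}\setminus A_j$ at level $h_j$. Using (13), we get
$$|\mathbf P(A_l^\nu)-\mathbf P(A_l)|\le CF(g)\sum_{j=0}^l\frac{h_j}R\,2^{-2j}\le\frac C{R\Gamma}F(g).\tag{15}$$

By (7) and (12), the whole path $\gamma+B$ stays in $D$ on the event $A_l^\nu\cap\{N\le N_l\}$. If $S_l=(0,1)$, it does so on all of $A_l^\nu$, and (11) follows from (14) and (15). In the remaining case it suffices to prove
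$$\mathbf P(A_l^\nu,\ N>N_l)\le C2^{-l}F(g).\tag{16}$$

**The middle of the path.** Write $S_l=(0,u]\cup[v,1)$. Let $\bar B$ equal $B$ outside $(u,v)$ and be affine on $[u,v]$. Put $\widehat B=B-\bar B$. The process $\widehat B$ is independent of $B|_{S_l}$, and hence of $A_l^\nu$.

Since $w$ is concave,
$$N(\bar B)=1+\sup_{s\in S_l}\frac{|B_s|}{w(s)}\le N,$$
where an empty supremum is $0$. Consequently $N(\widehat B)\le2N$. Since $N\le N(\bar B)+N(\widehat B)$, the left side of (16) is at most
$$\mathbf P\big(A_l^\nu,\ N(\bar B)>N_l/2\big)+\mathbf P(A_l^\nu)\,\mathbf P(N>N_l/4).$$

The first term equals $\mathbf P(A^\nu)$ for the $S_l$-event $A=A_l\cap\{N(\bar B)>N_l/2\}$. By Proposition 7, (13) and Lemma 2, it is at most
$$CF(g)\,Q(N>N_l/2)^{1/2}\le C2^{-l}F(g).$$
In the second term, $\mathbf P(A_l^\nu)\le F_{S_0}\le2F(g)$ by Lemma 1. Also $\mathbf P(N>N_l/4)\le C2^{-l}$ by Lemma 2 with $S=\emptyset$. This proves (16), and hence (11).

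### Part 3: optimality

After rescaling, we may take
$$D=\{z:z_1>|z|^2/(2R)\},\qquad x=ae_1,\qquad y=be_1,\qquad1\le b\le R,\quad a=1/b.$$
Then $g$ is affine, and $\varepsilon\le1/(Rb)$. The process $g+\beta$ is a Brownian bridge from $a$ to $b$.

Let $f_d(s)=d\,(2\pi s^3)^{-1/2}e^{-d^2/2s}$. The minimum $\zeta$ of this bridge and the time $\theta$ at which it is attained have the classical joint density
$$2\sqrt{2\pi}\,e^{(b-a)^2/2}f_{a-\zeta}(\theta)\,f_{b-\zeta}(1-\theta),\qquad\zeta<a,\quad0<\theta<1.$$
Consider the rectangle
$$0<\zeta\le\frac{a^2}{8R},\qquad\frac{a^2}4\le\theta\le\frac{a^2}2.$$
There $f_{a-\zeta}(\theta)\ge cb^2$. Since $(1-\theta)^{-1}\le1+a^2$ and $ab=1$, we also have $e^{(b-a)^2/2}f_{b-\zeta}(1-\theta)\ge cb$. So the rectangle has probability at least $cb^3a^4/R=c/(Rb)$.

Given $\beta$ with $(\zeta,\theta)$ in the rectangle, the event $|B_\theta^{(2)}|^2\ge\theta$ has probability at least $c$. On this event $\zeta\le|B_\theta^{(2)}|^2/(2R)$. So the path leaves $D$, although $g+\beta>0$ throughout. On the other hand, staying in $D$ implies $g+\beta>0$. Hence
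$$F(g)-p_D\ge\frac c{Rb}\ge c\,\varepsilon F(g).\qquad∎$$

## 5. Proof of Theorem B

**Proof of (3).** Let $a,b,\lambda$ be the three arguments of $\Psi$ in (3), and put $q(s)=a(1-s)+bs+\lambda s(1-s)$. We have
$$1-|\gamma_s|^2=(1-s)(1-|x|^2)+s(1-|y|^2)+s(1-s)|x-y|^2.$$
With $g(s)=(1-|\gamma_s|)/\sqrt{2t}$ and $R=1/\sqrt{2t}$, this identity says
$$q=g-\frac{g^2}{2R}.$$
Since $g\le R$, Corollary 5 gives $(1-C\varepsilon)F(g)\le F(q)\le F(g)$, where $\varepsilon=\sqrt t/(1+\sigma)$. Together with Theorem A, this proves (3).

**Proof of (4).** Let $\ell(s)=a(1-s)+bs$. The Cameron–Martin formula gives
$$\Psi(a,b,\lambda)=\mathbf E\Big[\exp\Big(2\lambda\int_0^1\beta_s\,ds-\frac{\lambda^2}6\Big);\ \ell+\beta>0\text{ on }[0,1]\Big].\tag{17}$$
Therefore
$$\Psi(a,b,\lambda)=\sqrt{2\pi}\,e^{(a-b)^2/2-\lambda(a+b)-\lambda^2/6}\,\mathcal K(a,b),$$
where $\mathcal K$ is the time-one Feynman–Kac kernel of $\mathcal L=\frac12\partial_a^2+2\lambda a$ on $(0,\infty)$, with the Dirichlet condition at $0$.

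In the variable $u=\mu a$ we have $\mathcal L=\frac{\mu^2}2(\partial_u^2+u)$. The operator $\partial_u^2+u$ is in the limit point case at infinity. The function $\pi\phi_z$ solves $\phi''+u\phi=z\phi$ with $\phi(0)=0$ and $\phi'(0)=1$, because the Wronskian of $\mathrm{Ai}$ and $\mathrm{Bi}$ is $1/\pi$.

For nonreal $z$, the square-integrable solution is $(\mathrm{Bi}\pm i\mathrm{Ai})(z-u)$, with the sign depending on the half-plane. Its logarithmic derivative at $u=0$ extends continuously to real $z$. There its imaginary part has modulus $\pi^{-1}(\mathrm{Ai}(z)^2+\mathrm{Bi}(z)^2)^{-1}$. By the Weyl–Titchmarsh formula [T, Chapter 9], the spectral measure associated with the solutions $\pi\phi_z$ is
$$\frac{dz}{\pi^2\,(\mathrm{Ai}(z)^2+\mathrm{Bi}(z)^2)}.$$
So the kernel of $e^{\mathcal L}$ is $\mu$ times the integral in (4). By the standard Airy asymptotics, that integral and its derivatives in $a,b$ converge locally uniformly for $a,b\ge0$.

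It remains to identify this kernel with $\mathcal K$, since the potential is unbounded above. Truncate the potential at height $M$, so that the usual Feynman–Kac formula applies. As $M\to\infty$, the truncated operators converge to $\mathcal L$ on a core, hence in the strong resolvent sense. So the spectral measures of any $f\in C_c^\infty(0,\infty)$ converge weakly.

The Feynman–Kac quadratic forms of $f$ at times $1$ and $2$ converge to finite limits by dominated convergence, since the integral of a bridge is Gaussian. The bound at time $2$ gives uniform integrability of the spectral integrals at time $1$. Hence $\mathcal K$ and the spectral kernel define the same quadratic form on $C_c^\infty(0,\infty)$. Both are symmetric and continuous, so they coincide. ∎

**Exit time and place.** The joint density of the exit time and exit point from $\mathbb B$, for the process with generator $\Delta$, is the inner normal derivative of $k_{\mathbb B}$. Divide (3) by $\delta(y)$ and let $y\to z\in\partial\mathbb B$ radially. For $t\le c$, and uniformly in $x$ and $z$, this density equals
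$$\frac{k(t,x,z)}{\sqrt{2t}}\;\partial_b\Psi\Big(\frac{1-|x|^2}{2\sqrt{2t}},\,0,\,\frac{|x-z|^2}{2\sqrt{2t}}\Big)\Big(1+O\Big(\frac t{\sqrt t+\delta(\frac{x+z}2)}\Big)\Big).$$
Here $\partial_b\Psi(a,0,\lambda)$ is obtained from (4) by replacing $\phi_z(\mu b)$ with $\mu/\pi$ and setting $b=0$. This extends Corollary 1 of [S1] to all regimes.

## 6. Proof of Theorem C

In the unit ball we have $|x-y|^2\le4(1-|m|^2)$ and $1-x\cdot y=1-|m|^2+|x-y|^2/4$. Hence
$$|x-y|^2\le8\delta(m),\qquad\delta(m)\le1-x\cdot y\le4\delta(m).\tag{18}$$

### Part 1

Since $\delta(m)\le1$, we have $t\le\sigma^{-2}$ and $\sqrt t/(1+\sigma)\le\sigma^{-2}$. In the notation of Section 5, Theorem B gives $p_{\mathbb B}=F(q)(1+O(\sigma^{-2}))$. Put
$$\Lambda=a+b+\lambda=\frac{1-x\cdot y}{\sqrt{2t}}\ge\frac\sigma{\sqrt2},\qquad\hat q(s)=q(s)+\lambda\min(s,1-s)^2.$$

The function $\hat q$ is concave and is affine on each half of $[0,1]$. Its values at $0,\frac12,1$ are $a,\Lambda/2,b$. So $\hat q(s)\ge\Lambda\min(s,1-s)$, which gives
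$$0\le\hat q-q\le\min\big(\hat q/2,\ \hat q^2/\Lambda\big).$$
Corollary 5, applied to $\hat q$ with $\kappa=1/\Lambda$, yields $F(q)=F(\hat q)(1+O(\Lambda^{-2}))$.

Condition on the standard normal variable $Z=2\beta_{1/2}$. The formula for affine barriers gives
$$F(\hat q)=\mathbf Ef(1+Z/\Lambda),\qquad f(u)=\big(1-e^{-2a\Lambda u_+}\big)\big(1-e^{-2b\Lambda u_+}\big).$$
For all $\alpha>0$ we have $(\alpha+\alpha^2)e^{-\alpha/2}\le C(1-e^{-\alpha})$. Hence $|f'|+|f''|\le Cf(1)$ on $[\frac12,\frac32]$. Also $0\le f(u)\le\max(1,u)^2f(1)$ for all $u$. Together these bounds give
$$|f(1+v)-f(1)-f'(1)v|\le Cv^2f(1)\qquad\text{for all }v\in\mathbb R.$$
Since $\mathbf EZ=0$, we conclude that
$$p_{\mathbb B}=\big(1-e^{-2a\Lambda}\big)\big(1-e^{-2b\Lambda}\big)\big(1+O(\sigma^{-2})\big).$$

It remains to compare these factors with those of $P_\infty$. Put $d=\delta(x)\le1$ and $d'=\delta_{H_x}(y)\le2$. The two exponents belonging to $x$ are
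$$\alpha=2a\Lambda=\frac{d(1-d/2)(d+d'-dd')}t,\qquad\alpha'=\frac{d(d+d')}t.$$
Since $dd'/(d+d')\le\min(d,2/3)$, we have $\max(1/6,\,1-3d/2)\le\alpha/\alpha'\le1$. So $0\le\alpha'-\alpha\le9d\alpha$. Therefore
$$0\le\frac{1-e^{-\alpha'}}{1-e^{-\alpha}}-1\le\frac{9d\alpha}{e^\alpha-1}\le\frac{18d}\alpha\le\frac{36t}{1-x\cdot y}\le36\sigma^{-2}.$$
The factor belonging to $y$ is treated in the same way.

### Part 2

Rescale so that $2t=1$. We may assume $R\ge16$. Put $\lambda=|x-y|^2/R\le1$. Let $\ell\le g$ be the affine function with the same endpoint values as $g$. In the original variables, $F(\ell)=1-e^{-\delta(x)\delta(y)/t}$.

Suppose first that $G\le R/2$. Then $-g''\le|x-y||\nu'|$, and (6) gives $-g''\le2\lambda$. So $\ell\le g\le\ell+\lambda s(1-s)$. By (17) and Lemma 2,
$$F(\ell)\le F(g)\le(1+C\lambda)F(\ell).$$

Suppose instead that $G>R/2$. Since $|x-y|\le\sqrt R\le R/4$, we have $g(0),g(1)\ge R/4$. Hence
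$$1-e^{-R^2/8}\le F(\ell)\le F(g)\le1.$$
In both cases Theorem A gives the claim.

The statement for the ball follows from (18) and the inequality $\delta(x)\delta(y)/t\le\sigma^2$.

### Part 3

Fix a large $b$. Place $x,y$ on one radius of $\mathbb B$, with $\delta(x)=\sqrt{2t}/b$ and $\delta(y)=b\sqrt{2t}$. Then $\sigma=(b+b^{-1})/\sqrt2$. As $t\to0$, Theorem A gives $p_{\mathbb B}\to1-e^{-2}$, whereas
$$P_\infty=\big(1-e^{-2-2/b^2}\big)\big(1-e^{-2-2b^2}\big).$$
So the limiting relative error in part 1 is at least $c\sigma^{-2}$.

Next, fix a small $\lambda>0$, and choose $x,y$ so that all three arguments of $\Psi$ in (3) equal $\lambda$. By (18), $\sigma$ is comparable to $\lambda$. As $t\to0$,
$$\frac{\delta(x)\delta(y)}t\to2\lambda^2,\qquad p_{\mathbb B}\to\Psi(\lambda,\lambda,\lambda).$$
By convergence to the excursion [DIM] and Fatou's lemma, $\mathbf E[\int_0^1\beta\mid\beta>-\lambda]\ge c$ for small $\lambda$. Formula (17) and Jensen's inequality then give
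$$\Psi(\lambda,\lambda,\lambda)\ge\big(1-e^{-2\lambda^2}\big)e^{2c\lambda-\lambda^2/6}\ge2\lambda^2(1+c\lambda).$$
So the limiting relative error in part 2 is at least $c\sigma$. ∎
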